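\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sfs}[2]{\left(-1;\tfrac12,#1,#2\right)}

\title{Small finite surgeries and the Casson--Walker invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Doig classified the knot surgeries $Y$ with finite, non-cyclic fundamental group and $|H_1(Y)|\le 9$ by computing and matching Heegaard Floer correction terms. We give a short proof in which no correction term appears. One inequality for the Casson--Walker invariant forces the knot to have the Alexander polynomial of $T_{3,2}$ or $T_{5,2}$. With the help of Reidemeister torsion, we also recover by hand her computer classification of the dihedral surgeries with $|H_1(Y)|\le 32$.
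\end{abstract}

\section{Introduction}

Surgery on links in $S^3$ produces every closed, oriented 3-manifold \cite{Lickorish,Wallace}, but surgery on knots is far more restrictive. Since Moser's work on torus knots \cite{Moser}, the manifolds with finite fundamental group have been a testing ground for two problems: to decide whether a manifold is surgery on a knot, and to find the knot. A surgery is called \emph{finite} or \emph{non-cyclic} when the resulting fundamental group is.\footnote{We write $S^3_{p/q}(K)$ for $p/q$-surgery on $K$ and $-Y$ for $Y$ with its orientation reversed. Mirroring $K$ and negating $p/q$ reverses the orientation, so we take $p$ and $q$ positive and coprime unless we say otherwise. The torus knot $T_{n,2}$ is right-handed.}

Bleiler and Hodgson \cite{BH} and Boyer and Zhang \cite{BZ} determined the finite surgeries on satellite knots, and Boyer and Zhang proved that $q\le2$ for a finite $p/q$-surgery on a hyperbolic knot. Ghiggini \cite{Ghiggini} showed that only a trefoil yields the Poincar\'e sphere. Doig extended his result to all finite, non-cyclic surgeries with $p\le9$. Our purpose is to give a simpler proof of her theorem.

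\begin{thm}[{Doig \cite[Theorem 2]{Doig}}]\label{thm:main}
If $S^3_{p/q}(K)$ is a finite, non-cyclic surgery and $p\le9$, then up to orientation it is one of the eight manifolds
\[\renewcommand{\arraystretch}{1.25}
\begin{array}{rcl}
S^3_1(T_{3,2})&=&\sfs{\tfrac13}{\tfrac15}\\
S^3_2(T_{3,2})&=&\sfs{\tfrac13}{\tfrac14}\\
S^3_3(T_{3,2})&=&\sfs{\tfrac13}{\tfrac13}\\
S^3_4(T_{3,2})&=&\sfs{\tfrac12}{\tfrac13}\\
S^3_{7/2}(T_{3,2})=S^3_7(T_{5,2})&=&\sfs{\tfrac13}{\tfrac25}\\
-S^3_8(T_{3,2})&=&\sfs{\tfrac12}{\tfrac23}\\
S^3_8(T_{5,2})&=&\sfs{\tfrac12}{\tfrac25}\\
S^3_{9/2}(T_{3,2})=-S^3_9(T_{3,2})&=&\sfs{\tfrac13}{\tfrac23}.
\end{array}\]
Either the surgery is one of the trefoil surgeries shown, or else $p/q\in\{7,8\}$, the manifold is $S^3_p(T_{5,2})$, and $K$ has the genus and Alexander polynomial of $T_{5,2}$. In particular, for $n\ge2$, no knot surgery gives $\sfs{\tfrac12}{\tfrac1n}$ with $n\ne3$ or $\sfs{\tfrac12}{\tfrac2n}$ with $n\ne3,5$.
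\end{thm}

\begin{cor}
A finite, non-cyclic $p/q$-surgery on a hyperbolic knot has $p\ge7$.
\end{cor}

Doig carried the classification further, by computer, for the \emph{dihedral} or \emph{prism} manifolds
\[P(n,m)=\sfs{\tfrac12}{\tfrac mn},\qquad n\ge2,\quad m\ge1,\quad \gcd(m,n)=1,\]
which have $|H_1|=4m$. We prove this second result by hand.

\begin{thm}[{Doig \cite[Theorem 4]{Doig}}]\label{thm:32}
If $S^3_{p/q}(K)=\pm P(n,m)$ and $p=4m\le32$, then one of the following holds.
\begin{itemize}
\item[a.] $K=T_{3,2}$, $n=3$ and $p/q\in\{\frac{16}3,\frac{20}3,\frac{28}5,\frac{32}5\}$; or $K=T_{5,2}$, $n=5$ and $p/q\in\{\frac{28}3,\frac{32}3\}$.
\item[b.] $q=1$, $n=2m\pm1$, and $K$ is $T_{n,2}$ or a hyperbolic knot with the same Alexander polynomial.
\item[c.] $p/q=28$, $n\in\{5,11\}$, and $K$ is a hyperbolic knot whose Alexander polynomial is the polynomial $D_n$ of Table~\ref{tab:D}.
\end{itemize}
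In particular, $P(5,8)$ and the $P(3,m)$ with $m=1,2,4,5,7,8$ each come from exactly one surgery, up to orientation.
\end{thm}

Both possibilities in (c) occur; see the table of dihedral surgeries in \cite[Section 2]{NZ}.

The realization problem for finite surgeries has now been solved. Greene \cite{Greene} treated lens spaces. Gu \cite{Gu} and Li and Ni \cite{LiNi} treated the tetrahedral, octahedral and icosahedral manifolds by matching correction terms. Ballinger et al.\ \cite{Prism1,Prism23} and Shang \cite{Shang} treated prism manifolds by lattice embeddings and explicit constructions. Closest to this note is the work of Ni and Zhang \cite{NZ}, who applied the Casson--Walker invariant $\lambda$ and the knot determinant to dihedral surgeries, while relying on correction terms for the other types. Lemma~\ref{lem:det} and the use of formula \eqref{eq:prism} come from their paper. Earlier, Boyer and Lines \cite{BL} used $\lambda$ to obstruct knot surgeries, and Rasmussen \cite{Rasmussen} used it to bound the genus of a knot with a lens space surgery.

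The point of this note is that $\lambda$, used as an \emph{upper bound}, proves all of Theorem~\ref{thm:main}. Put $a(K)=\frac12\Delta_K''(1)$. For a finite surgery $Y=S^3_{p/q}(K)$ on a non-trivial knot, we will see that
\[\frac{(\det K)^2-1}{8}\ \le\ q\,a(K)\ \le\ p\,|\lambda(Y)|+\frac{(p-1)(p-2)}{24}.\]
When $p\le 9$, this cuts the two infinite dihedral families down to three manifolds and then gives $q\,a(K)\le3$. Like Doig, we use geometrization, Moser's calculation, the form of the Alexander polynomial of an L-space knot, and Ghiggini's detection of genus one fibered knots. Two classical formulas for $\lambda$ replace everything else: the correction terms, their surgery formula and plumbing algorithm, the enumeration of Alexander polynomials, and the Boyer--Zhang bound on $q$.

Section~\ref{sec:elliptic} collects the topology and Section~\ref{sec:lambda} proves the two inequalities. Theorems~\ref{thm:main} and~\ref{thm:32} are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:conj} comments on two conjectures from \cite{Doig}.

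\section{Elliptic manifolds as knot surgeries}\label{sec:elliptic}

\paragraph{Seifert fibered spaces.}
We write $\big(b;\frac{\beta_1}{\alpha_1},\dots,\frac{\beta_r}{\alpha_r}\big)$ for the Seifert fibered space over $S^2(\alpha_1,\dots,\alpha_r)$ with these invariants. An integer may be transferred from one entry to another, and negating every entry reverses the orientation. If the Euler number $b+\sum\beta_i/\alpha_i$ is non-zero, then $|H_1|$ is its absolute value times $\prod\alpha_i$.

By geometrization, a closed, oriented 3-manifold has finite, non-cyclic fundamental group exactly when it is Seifert fibered with non-zero Euler number over $S^2(2,3,r)$ with $r\in\{3,4,5\}$, or over $S^2(2,2,n)$ with $n\ge2$ \cite{MT,Scott}. The manifolds of the second kind are the $\pm P(n,m)$.

\paragraph{Finite surgeries.}
Moser \cite{Moser} showed that $S^3_{p/q}(T_{r,s})$ is a connected sum of two lens spaces if $p=rsq$, and otherwise fibers over $S^2(r,s,|rsq-p|)$. Here $q$ may have either sign. We need the invariants only for $T_{n,2}$. This knot is a regular fiber of $S^3=\big(-1;\frac12,\frac{(n-1)/2}{n}\big)$, and the nearby fibers have slope $2n$, so
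\begin{equation}\label{eq:moser}
S^3_{p/q}(T_{n,2})=\Big(-1;\frac12,\frac{(n-1)/2}{n},\frac{q}{2nq-p}\Big).
\end{equation}

\begin{ex}\label{ex:trefoil}
Surgery on $T_{3,2}$ is finite and non-cyclic exactly when $2\le|6q-p|\le5$. For $0<p\le9$ and $q$ of either sign, the solutions are
\[p/q=1,\ 2,\ 3,\ 4,\ 8,\ 9,\ \tfrac72,\ \tfrac92.\]
None is negative, so the left-handed trefoil has no such positive surgery. All the equalities in Theorem~\ref{thm:main} are instances of \eqref{eq:moser}; for the slopes $8$ and $9$, use $-\sfs{\tfrac13}{-\tfrac1r}=\sfs{\tfrac23}{\tfrac1r}$.
\end{ex}

The next lemma is well known, and also appears in \cite{Doig}.

\begin{lem}\label{lem:trefoil}
Up to orientation, a Seifert fibered space over $S^2(2,3,r)$ is surgery on $T_{3,2}$.
\end{lem}

\begin{proof}
The exterior of the third exceptional fiber is fibered over a disk, with invariants $\frac12$ and $\pm\frac13$ modulo $\Z$. Up to orientation, this is the exterior of $T_{3,2}$.
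\end{proof}

\begin{lem}[{Ni--Zhang \cite[Lemma 6.2]{NZ}}]\label{lem:det}
If $S^3_{p/q}(K)=\pm P(n,m)$, then $n=\det K=|\Delta_K(-1)|$. In particular, $n$ is odd.
\end{lem}

\begin{proof}
The first homology is cyclic of order $p=4m$, so there is a unique connected double cover $\widetilde Y$. It is $(2m/q)$-surgery on the null-homologous lift of $K$ to the double branched cover of $S^3$ along $K$, so $|H_1(\widetilde Y)|=2m\det K$. It is also the pullback of the Seifert fibration along $S^2(n,n)\to S^2(2,2,n)$, which has Euler number $\pm2m/n$. Hence $|H_1(\widetilde Y)|=n^2\cdot2m/n=2mn$.
\end{proof}

\section{The invariant $\lambda(Y)$}\label{sec:lambda}

We normalize the Alexander polynomial by $\Delta_K(t)=\Delta_K(t^{-1})$ and $\Delta_K(1)=1$, and put $a(K)=\frac12\Delta_K''(1)$. Thus $a(T_{3,2})=1$ and $a(T_{5,2})=3$. We take $\lambda$ to be one half of Walker's invariant of rational homology spheres \cite{Walker}. It satisfies $\lambda(-Y)=-\lambda(Y)$.

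\paragraph{L-space surgeries.}
The following standard facts are the only use of Floer homology in the proof of Theorem~\ref{thm:main}.

\begin{thm}[Ozsv\'ath--Szab\'o, Ghiggini]\label{thm:floer}
If a non-trivial knot $K$ has a finite $p/q$-surgery, there are integers $g(K)=g_1>g_2>\dots>g_r>0$ with
\[\Delta_K(t)=(-1)^r+\sum_{i=1}^r(-1)^{i-1}\big(t^{g_i}+t^{-g_i}\big).\]
If $g(K)=1$, then $K$ is a trefoil.
\end{thm}

Indeed, the surgery is an L-space \cite[Proposition 2.3]{OSlens}, and hence so are the large integral surgeries on $K$ \cite{OSrational}. The form of $\Delta_K$ is \cite[Theorem 1.2 and Corollary 1.3]{OSlens}, and $g_1=g(K)$ by \cite{OSgenus}. In genus one, $K$ is fibered by \cite{Ghiggini} and has $\Delta_K=t-1+t^{-1}$, so it is a trefoil.

\begin{lem}\label{lem:lower}
Let $K$ be as in Theorem~\ref{thm:floer}, and let $n=\det K$.
\begin{itemize}
\item[a.] $a(K)\ge1$ and $a(K)\ge(n^2-1)/8$. If $a(K)=(n^2-1)/8$, then $\Delta_K=\Delta_{T_{n,2}}$.
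\item[b.] If $a(K)\le3$, then either $K$ is a trefoil, or $a(K)=3$, $g(K)=2$ and $\Delta_K=\Delta_{T_{5,2}}$.
\end{itemize}
\end{lem}

\begin{proof}
The polynomial has $2r+1$ terms, so $n\le2r+1$. Since $g_i^2-g_{i+1}^2\ge g_i+g_{i+1}$ and $g_r^2\ge g_r$,
\[a(K)=g_1^2-g_2^2+g_3^2-\cdots\ \ge\ g_1+\dots+g_r\ \ge\ \frac{r(r+1)}2\ \ge\ \frac{n^2-1}8 .\]
Equality throughout forces $n=2r+1$ and $(g_1,\dots,g_r)=(r,\dots,1)$, which proves (a). If $a(K)\le3$, then either $r=1$ and $g_1=1$, or $r=2$ and $(g_1,g_2)=(2,1)$.
\end{proof}

\paragraph{Calculating $\lambda$ of a knot surgery.}
The Dedekind sum is
\[s(q,p)=\sum_{i=1}^{p-1}\Big(\frac ip-\frac12\Big)\Big(\Big\{\frac{qi}p\Big\}-\frac12\Big),\]
where $\{x\}$ is the fractional part of $x$. Put
\[c_p=\frac p2\,s(1,p)=\frac{(p-1)(p-2)}{24}.\]
The surgery formula of Boyer--Lines \cite[Theorem 2.8]{BL} and Walker \cite{Walker} states that
\begin{equation}\label{eq:surgery}
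p\,\lambda\big(S^3_{p/q}(K)\big)=q\,a(K)-\frac p2\,s(q,p).
\end{equation}
For $q=1$, the right side is $a(K)-c_p$. Multiplication by $q$ permutes the non-zero residues modulo $p$, so $|s(q,p)|\le s(1,p)$ by Cauchy--Schwarz. Therefore $Y=S^3_{p/q}(K)$ satisfies
\begin{equation}\label{eq:upper}
q\,a(K)\le p\,|\lambda(Y)|+c_p.
\end{equation}

\paragraph{Calculating $\lambda$ of a prism manifold.}
Lescop's formula for Seifert fibered spaces \cite[Proposition 6.1.1]{Lescop}, rewritten by Dedekind reciprocity as in \cite[Section 6]{NZ}, reads
\begin{equation}\label{eq:prism}
4m\,\lambda\big(P(n,m)\big)=\frac n4-2m\,s(n,m).
\end{equation}
The Dedekind sum vanishes when $m\le2$. As a check on the conventions, \eqref{eq:surgery} and \eqref{eq:prism} both give $8\lambda=\frac54$ for $S^3_8(T_{5,2})=P(5,2)$.

\section{$\lambda(Y)$ as an obstruction to knot surgery}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
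Let $Y=S^3_{p/q}(K)$. The knot is non-trivial because $\pi_1(Y)$ is not cyclic.

\medskip\noindent\textbf{The manifold.}
If $Y$ fibers over $S^2(2,3,r)$, it is on the list by Lemma~\ref{lem:trefoil} and Example~\ref{ex:trefoil}. Otherwise $Y=\pm P(n,m)$ with $p=4m\in\{4,8\}$. Lemmas~\ref{lem:det} and~\ref{lem:lower}(a), together with \eqref{eq:upper} and \eqref{eq:prism}, give
\[\frac{n^2-1}8\le\frac n4+c_p .\]
Since $c_4=\frac14$ and $c_8=\frac74$, this says that $n\le3$ if $m=1$ and $n\le5$ if $m=2$. As $n$ is odd, $\pm Y$ is $P(3,1)$, $P(3,2)$ or $P(5,2)$. This proves the first and last assertions of the theorem.

\medskip\noindent\textbf{The surgery.}
Every line of the list contains an integral surgery, so $Y=\varepsilon S^3_p(J)$ with $\varepsilon=\pm1$ and $J\in\{T_{3,2},T_{5,2}\}$. Since $a(J)\in\{1,3\}$ and $c_p\le c_9=\frac73$, \eqref{eq:surgery} and \eqref{eq:upper} give
\[q\,a(K)\le|a(J)-c_p|+c_p=\max\{a(J),\,2c_p-a(J)\}\le\tfrac{11}3 .\]
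If $K$ is a trefoil, Example~\ref{ex:trefoil} shows that the surgery is on the list. If not, Lemma~\ref{lem:lower}(b) shows that $K$ has the genus and Alexander polynomial of $T_{5,2}$, so $a(K)=3$ and $q=1$. Then \eqref{eq:surgery} becomes
\[3-c_p=\varepsilon\,(a(J)-c_p).\]
If $\varepsilon=-1$, then $(p-1)(p-2)=24c_p$ is $48$ or $72$, which is false for $p\le9$. So $\varepsilon=1$ and $a(J)=3$. That is, $Y=S^3_p(T_{5,2})$, and $p$ is $7$ or $8$.
\end{proof}

Theorem~\ref{thm:32} requires three more published facts. The first two are also used in \cite{Doig}.
\begin{itemize}
\item[(i)] A finite $p/q$-surgery on a hyperbolic knot has $q\le2$ \cite[Theorem 1.1]{BZ}. A satellite knot with a finite surgery is a cable of a torus knot \cite[Corollary 1.4]{BZ}, and the dihedral surgeries on these cables have $p\ge52$ \cite[Theorem 7]{BH}.
\item[(ii)] A finite $p/q$-surgery on $K$ has $2g(K)-1\le p/q$ \cite[Corollary 1.4]{OSrational}.
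\item[(iii)] Let $X$ be a compact, oriented 3-manifold with torus boundary and $H_1(X)=\langle u\rangle\cong\Z$, and let $\Delta_X$ be the Alexander polynomial of $\pi_1(X)$. Let $Y$ be a Dehn filling of $X$ such that $H=H_1(Y)$ is finite, non-trivial, and generated by the class $v$ of the core. Then the Reidemeister torsion of $Y$ over $\Q[H]/(\sum_{h\in H}h)$, a topological invariant up to multiplication by $\pm H$, is $\Delta_X(u)(u-1)^{-1}(v-1)^{-1}$ \cite{Milnor,Turaev}.
\end{itemize}
Torsion was applied to Seifert fibered surgeries by Kadokami \cite{Kadokami}, and combined with the Casson--Walker--Lescop invariant by Kadokami, Maruyama and Sakai \cite{KMS}.

\begin{proof}[Proof of Theorem~\ref{thm:32}]
If $K$ is a torus knot, Moser's description forces $K=T_{n,2}$ and $nq=2m\pm1$. Conversely, these surgeries give $\pm P(n,m)$ by \eqref{eq:moser}. If $q=1$, we are in case (b). If $q>1$, then $2m\pm1\le17$ is composite, so it is $9$ or $15$, and we are in case (a).

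For any other knot, (i) shows that $K$ is hyperbolic and that $q=1$, because $p$ is even. It remains to determine $n$ and $\Delta_K$. The uniqueness assertion will then follow, using Theorem~\ref{thm:main} for $m\le2$.

\medskip\noindent\textbf{Reduction to four manifolds.}
Write $Y=S^3_{4m}(K)=\varepsilon P(n,m)$ and $\nu=\varepsilon n=2e+1$, and put
\[M=m^2+4m\big(s(1,m)-s(\nu,m)\big),\qquad\text{where}\quad 4m\,s(1,m)=\tfrac13(m-1)(m-2).\]
Comparing \eqref{eq:surgery} with \eqref{eq:prism} gives
\begin{equation}\label{eq:a}
a(K)=\frac{M+e}2,\qquad\text{so that}\qquad a(K)-\frac{n^2-1}8=\frac{M-e^2}2 .
\end{equation}
Evaluating the Conway polynomial $1+a(K)z^2+\cdots$ at $z^2=-4$ shows that $\Delta_K(-1)=1-4w$ with $w\equiv a(K)\pmod4$. By Lemma~\ref{lem:det}, $(n^2-1)/8=2w^2-w\equiv a(K)\pmod 4$. With Lemma~\ref{lem:lower}(a), this gives
\begin{equation}\label{eq:test}
e^2\le M\qquad\text{and}\qquad M-e^2\in8\Z .
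\end{equation}

Suppose $\nu\equiv1\pmod m$. Then $M=m^2$ and $m$ divides $2e\ne0$, so $|e|$ is $m$ or $m/2$. If $|e|=m$, then $n=2m\pm1$ and equality holds in Lemma~\ref{lem:lower}(a), which is case (b). If $|e|=m/2$, then $8$ divides $3e^2$, so $m=8$ and $n\in\{7,9\}$.

The other residues prime to $m$ are as follows.
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|cc|c|ccc|ccc}
m&3&4&5&5&6&7&7&7&8&8&8\\
\nu\bmod m&2&3&2,3&4&5&2,4&3,5&6&3&5&7\\ \hline
4m\,s(\nu,m)&-\frac23&-2&0&-4&-\frac{20}3&2&-2&-10&2&-2&-14\\
M&\frac{31}3&20&29&33&\frac{148}3&57&61&69&76&80&92
\end{array}\]
Condition \eqref{eq:test} excludes the two fractions, and also $29$, $61$ and $69$, which are not squares modulo $8$. It excludes $20$, $76$ and $92$, where $e$ is odd, and $80$, where $e\equiv2\pmod4$. For $33$ and $57$ it makes $e$ odd with $|e|\le7$, so $\nu\in\{-13,-9,\dots,11,15\}$. The required residue then gives $\nu=-1$ for $m=5$, contrary to $n\ge2$, and $\nu\in\{-5,11\}$ for $m=7$. We are left with
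\[(m,n)=(7,5),\ (7,11),\ (8,7),\ (8,9).\]

\begin{table}[ht]
\[\begin{array}{lcl}
D_5&=&[8]-[7]+[5]-[4]+[2]-[1]+1\\
D_{11}&=&[9]-[8]+[5]-[4]+[3]-[2]+1\\
D_7&=&[16]-[15]-[14]+2[13]-[12]+[9]-[8]+[6]-[5]+[3]-[2]+1\\
D_9&=&[16]-[15]+[10]-[9]+[5]-[3]+1
\end{array}\]
\[\renewcommand{\arraystretch}{1.15}
\begin{array}{cc|ccc|ll}
m&n&k&x&y&\multicolumn{2}{c}{E}\\ \hline
7&5&5&t^{25}&t^{11}&21,4,15,26,9;&18,1,12,23,6\\
7&11&3&t^{5}&t^{19}&20,11,2;&25,16,7\\
8&7&5&t^{3}&t^{19}&8,27,14,1,20;&11,30,17,4,23\\
8&9&3&t^{27}&t^{11}&7,18,29;&2,13,24
\end{array}\]
\caption{The polynomials $D_n$, where $[i]=t^i+t^{-i}$. Each has $D_n(1)=1$ and $|D_n(-1)|=n$. Multiplying out gives $(t^k-t^{-k})D_n\equiv(t-1)\sum_{i\in E}t^i$ modulo $t^{4m}-1$.}\label{tab:D}
\end{table}

\noindent\textbf{The four Alexander polynomials.}
We show that $\Delta_K=D_n$ in each case. Write $H_1(Y)$ multiplicatively, let $t$ be the class of the meridian of $K$, and let $\doteq$ mean equality up to a factor $\pm t^l$. The exceptional fibers $x,y,z$, of multiplicities $2,2,n$, satisfy $x^2=y^2=z^n=xyz^m$ in homology.

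The exterior of $y$ has fundamental group $\langle x,z\mid x^2=z^n\rangle$, the group of $T_{n,2}$. Its homology is generated by a class $u$ with $x=u^n$ and $z=u^2$. In $H_1(Y)$ we therefore have $y=u^{n-2m}=u^{n+2m}$, which is a generator, and $u=t^k$ with $k$ prime to $4m$. Exchanging $x$ with $y$ replaces $k$ by $k+2m$, and reversing the meridian replaces $k$ by $-k$, so we may assume $0<k<m$.

Apply (iii) to the exteriors of $K$ and of $y$. We obtain
\begin{equation}\label{eq:torsion}
\Delta_K(t)\cdot\frac{t^k-1}{t-1}\cdot\frac{t^{k(n+2m)}-1}{t-1}\ \doteq\ \frac{t^{kn}+1}{t^k+1}\pmod{1+t+\dots+t^{p-1}}.
\end{equation}
This congruence holds in $\Z[t^{\pm1}]$, since the modulus is monic. Setting $t=1$ gives $k^2(n+2m)\equiv\pm1\pmod{4m}$, which determines $k$, and hence $x$ and $y$, as in Table~\ref{tab:D}. It also says that $y^k=t^{\pm1}$, so $(t-1)/(y-1)\doteq1+y+\dots+y^{k-1}$. Thus \eqref{eq:torsion} implies
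\begin{equation}\label{eq:torsion2}
(t^k-t^{-k})\,\Delta_K\ \doteq\ (t-1)(1+x)(1+y+\dots+y^{k-1})\pmod{t^p-1},
\end{equation}
where we may use the larger modulus because both sides vanish at $t=1$. The polynomial $D_n$ also satisfies \eqref{eq:torsion2}: the monomials with exponents in $E$ form two geometric progressions of length $k$ and ratio $y$, and the second is $x$ times the first.

The only $p$th roots of unity at which $t^k-t^{-k}$ vanishes are $\pm1$. So for some sign $\delta$, some $l\in\Z$ and some $f\in\Z[t^{\pm1}]$,
\[\Delta_K-\delta\,t^lD_n=(1+t^2+\dots+t^{p-2})\,f.\]
At $t=\pm1$ the right side is $2m\,f(\pm1)$. The left side is $0$ or $2$ at $t=1$, and $0$ or $\pm2n$ at $t=-1$. Hence $\delta=1$ and $f(\pm1)=0$, so $t^p-1$ divides $\Delta_K-t^lD_n$. Differentiating at $t=1$, where $\Delta_K'$ and $D_n'$ vanish, shows that $p$ divides $l$. Thus $t^p-1$ divides $\Delta_K-D_n$. By (ii), this difference has exponents in $[-2m,2m]$, so it is a constant multiple of $t^{2m}-t^{-2m}$. Being symmetric, it is zero.

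For $m=7$ this is case (c). For $m=8$ and $n=7,9$ it gives $a(K)=\frac12D_n''(1)=62,66$ respectively. But \eqref{eq:a}, with $M=64$ and $e=-4,4$, gives $a(K)=30,34$. So $P(7,8)$ and $P(9,8)$ are not knot surgeries.
\end{proof}

\section{Conjectures}\label{sec:conj}

Doig conjectured that $T_{5,2}$ is the only knot in the second alternative of Theorem~\ref{thm:main}. Ni and Zhang proved this in \cite{NZ2}. It also follows from the theorem of Farber, Reinoso and Wang \cite{FRW} that $T_{5,2}$ is the only genus two knot with a positive L-space surgery. The estimate $q\,a(K)\le3$ does not extend to $p=10$, since $10$-surgery on $T_{4,3}$ is finite and non-cyclic and $a(T_{4,3})=5$.

She also conjectured that $n\le2m+1$ whenever $P(n,m)$ is a knot surgery. For arbitrary $m$, the first step in the proof of Theorem~\ref{thm:main}, together with $|s(n,m)|\le s(1,m)$, gives
\[(n-1)^2\le4m^2+\tfrac83(m-1)(m-2).\]
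This is the conjectured bound when $m\le2$, but it is weaker in general. For the complete list of prism manifolds that are knot surgeries, we refer to \cite{Prism1,Prism23,Shang}.

\end{document}
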